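\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vl}{V_{\min}}
\newcommand{\Vu}{V_{\max}}
\newcommand{\slo}{\underline{\sigma}}
\newcommand{\shi}{\overline{\sigma}}

\title{A second-order coding theorem under feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the second-order coding rate of every discrete memoryless channel
with noiseless feedback. It is a quantile of the $G$-normal distribution whose
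variance interval is the range of the dispersion over the capacity-achieving
input laws. Unless this interval is $\{0\}$, the remainder at block length $n$
and error probability $\varepsilon$ is
$O(\log(n/(\varepsilon(1-\varepsilon))))$, uniformly in both parameters.
Earlier upper and lower bounds met only for special classes of channels. The
proof sums the increments of a solution of the Barenblatt equation along a
rescaled information density, a technique taken from limit theorems under
sublinear expectation.
\end{abstract}

\section{Introduction}

This paper determines, up to a factor polynomial in $n$, how many messages can
be sent in $n$ uses of a discrete memoryless channel with feedback at a given
error probability. The only exceptions are channels of zero dispersion, for
which the error term is larger. For every channel we obtain the second-order
coding rate with feedback. Wagner, Shende and Altu\u{g} \cite{WSA} gave upper
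and lower bounds on this rate which do not agree in general.

Without feedback, the answer goes back to Strassen \cite{Strassen}; see also
\cite{Hayashi,PPV,TT}. Let $C$ be the capacity, and let $\Vl$ and $\Vu$ be the
smallest and largest variances of the information density over the
capacity-achieving input laws. If $\Vu>0$, the logarithm of the largest code
size with error probability $\varepsilon$ is
\begin{equation}\label{strassen}
nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n).
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $V_\varepsilon$
is $\Vl$ for $\varepsilon<1/2$ and $\Vu$ otherwise. The coefficient of
$\sqrt n$ is the \emph{second-order coding rate}.

Shannon \cite{Shannon56} showed that feedback does not change the first term of
\eqref{strassen}. Results on the second term are of three kinds.
\begin{enumerate}[(i)]
\item Feedback does not change it for weakly input-symmetric channels
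\cite{PPVfb}, nor for any channel with $\Vl=\Vu>0$ \cite{WSA}.
\item Feedback improves it when $0<\Vl<\Vu$ \cite{AWfb,WSA}. The encoder uses
an input law of variance $\Vu$ while the transmission is going badly, and one
of variance $\Vl$ while it is going well. This is the \emph{timid/bold} scheme
of \cite{WSA}, which builds on a control problem solved by McNamara
\cite{McNamara}.
\item There is an upper bound of the same form as the timid/bold rate, with
$\Vl$ and $\Vu$ replaced by the smallest and largest variances attached to
single input letters \cite{WSA}.
\end{enumerate}
The bounds in (ii) and (iii) agree when the two variance intervals coincide. To
our knowledge, the general case has remained open.

Theorem~\ref{main} shows that the timid/bold rate is optimal for every channel,
including those with $\Vl=0$. It also replaces the $o(\sqrt n)$ errors of
\cite{WSA} by a logarithmic error, as in \eqref{strassen}, and it is uniform
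in $\varepsilon$. Example~\ref{ex2} gives a channel for which the formulas in
(ii) and (iii) have opposite signs. We do not determine the coefficient of
$\log n$.

Our method comes from the theory of sublinear expectations. Bayraktar and Munk
\cite{BM}, extending an argument of Peng (see \cite{Peng}), prove a stable
limit theorem without characteristic functions. They evaluate the solution of a
fully nonlinear backward equation along the partial sums and add up its
increments. Each increment is controlled by an interior regularity estimate and
by a consistency condition which is imposed only on that solution. This suits
feedback codes, where the encoder chooses the law of each summand after seeing
the earlier ones.

The obstacle is that the consistency condition fails here. An encoder may send
any letter at any time, so the conditional variance of a single step need not
lie in $[\Vl,\Vu]$. For the same reason, and because our test function is an
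indicator, the rates in Peng's theorem obtained in \cite{Krylov,Song} do not
apply. Bolthausen \cite{Bolthausen} treats martingales whose total variance is
fixed, but we need a constraint which is two-sided and local in time.

We obtain such a constraint from the channel output. By linear programming
duality, an excess or a deficit of variance biases the mean of one of two fixed
functions of the output. We track these biases with two reflected sums and use
them twice. They rescale the negative and positive parts of the information
density, which restores consistency up to a quadratic error. They also define
an auxiliary output law whose likelihood ratio pays for that error.

Section~\ref{back} collects the background. Section~\ref{result} states the
main result, compares it with the classical one and proves it.
Section~\ref{examples} contains examples. Appendix~\ref{appA} proves two
standard lemmas, and Appendix~\ref{appB} proves the one-step estimate on which
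the argument rests.

\section{Background}\label{back}

A \emph{channel} is a stochastic matrix $W(y|x)$ from a finite set $\X$ to a
finite set $\Y$. We assume that each output can be produced by some input, and
write $W_x\phi=\sum_yW(y|x)\phi(y)$. Logarithms are natural unless stated
otherwise.

\begin{defn}
A \emph{strategy} of length $n$ is a sequence $a$ of maps
$a_t:\Y^{t-1}\to\X$, $1\le t\le n$. It produces inputs $X_t=a_t(Y^{t-1})$ and
outputs $Y^n=(Y_1,\dots,Y_n)$ with law
\[
W_a(y^n)=\prod_{t=1}^nW\bigl(y_t\,\big|\,a_t(y^{t-1})\bigr).
\]
Let the message $J$ have a strictly positive law $\pi$ on a finite set. A
\emph{feedback code} consists of a strategy $a^w$ for each message $w$ and a
decoder which guesses $J$ from $Y^n$. Let $p(n,\pi)$ be the largest probability
of a correct guess. Let $M(n,\varepsilon)$ be the largest $M$ such that
$p(n,\pi)\ge1-\varepsilon$ when $\pi$ is uniform on $M$ points.
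\end{defn}

We recall some facts from \cite[Section 4.5]{Gallager}. All capacity-achieving
input laws induce the same output law $Q_*$. It is strictly positive, and
\[
\delta_x:=C-D_x\ge0\quad\text{for all }x,\qquad\text{where}\quad
D_x:=\sum_yW(y|x)\log\frac{W(y|x)}{Q_*(y)}\ge0 .
\]
The set $\Pi$ of capacity-achieving input laws consists of those $P$ which
induce $Q_*$ and are supported on $\{x:\delta_x=0\}$. For $W(y|x)>0$, put
\[
\xi(x,y)=\log\frac{W(y|x)}{Q_*(y)}-D_x .
\]
Then define
\[
\nu_x=\sum_yW(y|x)\xi(x,y)^2,\qquad
\Vl=\min_{P\in\Pi}\sum_xP(x)\nu_x,\qquad
\Vu=\max_{P\in\Pi}\sum_xP(x)\nu_x .
\]

For a strictly positive law $Q$ on $\Y^n$, the \emph{information density} of a
strategy $a$ is the random variable
\[
I(a,Q)=\log\frac{W_a(Y^n)}{Q(Y^n)},\qquad Y^n\sim W_a.
\]
If $a$ is random, then $Y^n$ has law $W_a$ conditionally on $a$. Writing
$\xi_t=\xi(X_t,Y_t)$ and $Q_*^n$ for the product law, we have
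\begin{equation}\label{decomp}
I(a,Q)-nC=\sum_{t=1}^n(\xi_t-\delta_{X_t})-\log\frac{Q(Y^n)}{Q_*^n(Y^n)} .
\end{equation}

The next lemma contains versions of the bounds of Verd\'u and Han \cite{VH}
and of Shannon \cite{Shannon57}. See \cite{Han} for non-uniform messages and
\cite{WSA} for feedback.

\begin{lem}\label{coding}
Let $\ell>0$.
\begin{enumerate}[(i)]
\item For every strictly positive law $Q$ on $\Y^n$,
\[
p(n,\pi)\le\sum_w\pi(w)\max_a\PP\{I(a,Q)\ge-\log\pi(w)-\ell\}+e^{-\ell}.
\]
\item If, for each $w$, $a^w$ is a random strategy with $\E W_{a^w}=Q_*^n$, then
\[
p(n,\pi)\ge\sum_w\pi(w)\,\PP\{I(a^w,Q_*^n)\ge-\log\pi(w)+\ell\}-e^{-\ell}.
\]
\end{enumerate}
\end{lem}

A letter whose variance lies outside $[\Vl,\Vu]$ either wastes information or
biases the output, in the following sense.

\begin{lem}\label{dual}
There are $\kappa\ge0$ and functions $\phi_1,\phi_2:\Y\to\R$ of mean zero under
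$Q_*$ such that, for all $x\in\X$,
\[
\nu_x-\Vu\le W_x\phi_1+\kappa\delta_x,\qquad
\Vl-\nu_x\le W_x\phi_2+\kappa\delta_x .
\]
\end{lem}

Both lemmas are proved in Appendix~\ref{appA}. We now describe the limit law.

\begin{defn}\label{defF}
Suppose that $\Vu>0$, and write $\slo=\sqrt{\Vl}$, $\shi=\sqrt{\Vu}$. Let
\[
F(z)=\begin{cases}
\dfrac{2\shi}{\shi+\slo}\,\Phi(z/\shi),&z<0,\\[2ex]
1-\dfrac{2\slo}{\shi+\slo}\,\Phi(-z/\slo),&z\ge0,
\end{cases}
\]
where the second line is $1$ if $\slo=0$. For $0<\varepsilon<1$, define
$r(\varepsilon)$ by $F(-r(\varepsilon))=1-\varepsilon$. That is,
\begin{equation}\label{rate}
r(\varepsilon)=\begin{cases}
\slo\,\Phi^{-1}\Bigl(\dfrac{\shi+\slo}{2\slo}\,\varepsilon\Bigr),
&\varepsilon\le\dfrac{\slo}{\shi+\slo},\\[2ex]
-\shi\,\Phi^{-1}\Bigl(\dfrac{\shi+\slo}{2\shi}\,(1-\varepsilon)\Bigr),
&\varepsilon>\dfrac{\slo}{\shi+\slo}.
\end{cases}
\end{equation}
\end{defn}

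When $\Vl>0$, the function $v(t,x)=F(x/\sqrt{1-t})$ solves the backward
Barenblatt equation
\[
\partial_tv+\tfrac12\bigl(\Vu(\partial_{xx}v)^+-\Vl(\partial_{xx}v)^-\bigr)=0,
\qquad t<1,
\]
with the indicator of the positive half-line as terminal value. It is the value
function of the problem of \cite{McNamara} that is used in \cite{WSA}. In the
language of \cite{Peng}, $F(z)$ is the upper probability that a $G$-normal
variable with variance interval $[\Vl,\Vu]$ is at least $-z$. Our proofs use
only the explicit formula. It gives
\begin{equation}\label{tails}
\max\{F(-z),\,1-F(z)\}\le e^{-z^2/(2\Vu)},\qquad z\ge0 .
\end{equation}

The interior regularity of $v$ enters through the following expansion. Its
remainder is proportional to the first derivative of $v$, so a small drift can
absorb it.

\begin{prop}\label{step}
Suppose that $\Vl>0$. Put $V(x)=\Vu$ for $x<0$ and $V(x)=\Vl$ for $x\ge0$. Let
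$m\ge2$ and $|x|\le m$, and let $\zeta$ be a random variable with
$|\zeta|\le L_0$. Then
\[
\E F\Bigl(\frac{x+\zeta}{\sqrt{m-1}}\Bigr)-F\Bigl(\frac x{\sqrt m}\Bigr)
=\frac{F'(x/\sqrt m)}{\sqrt m}
\biggl\{\E\zeta+\frac x{2m}\Bigl(1-\frac{\E\zeta^2}{V(x)}\Bigr)
+O\Bigl(\frac{x^2}{m^2}+\frac1m\Bigr)\biggr\},
\]
where the implied constant depends only on $L_0$, $\Vl$ and $\Vu$.
\end{prop}

The proof is in Appendix~\ref{appB}.

\section{Main result}\label{result}

\begin{thm}\label{main}
Let $W$ be a channel.
\begin{enumerate}[(i)]
\item If $\Vu>0$, there is a constant $c$, depending only on $W$, such that
\[
\bigl|\log M(n,\varepsilon)-nC-\sqrt n\,r(\varepsilon)\bigr|
\le c\log\frac n{\varepsilon(1-\varepsilon)}
\]
for all $n\ge2$ and $0<\varepsilon<1$, where $r$ is given by \eqref{rate}.
\item If $\Vu=0$, then for each fixed $\varepsilon\in(0,1)$,
\[
nC-O(1)\le\log M(n,\varepsilon)\le nC+O(n^{1/3}).
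\]
\end{enumerate}
In particular, $(\log M(n,\varepsilon)-nC)/\sqrt n$ converges for every channel
and every $\varepsilon\in(0,1)$. The limit is $r(\varepsilon)$ in case (i) and
$0$ in case (ii).
\end{thm}

Before the proof, we compare this with the classical theory. If $\Vl=\Vu=V>0$,
then $r(\varepsilon)=\sqrt V\,\Phi^{-1}(\varepsilon)$. Thus \eqref{strassen},
with its remainder, holds with feedback for all such channels.

Neither $O(\log n)$ nor $O(n^{1/3})$ can be lowered in general. Even without
feedback, the binary symmetric channel gains a term $\frac12\log n$, and some
channels with $\Vu=0$ gain a term of order $n^{1/3}$ when $\varepsilon>1/2$
\cite{PPV}.

The uniformity in $\varepsilon$ also covers moderate deviations. If $\Vl>0$,
$\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=o(n)$, then (i) gives
\[
\log M(n,\varepsilon_n)=nC-(1+o(1))\sqrt{2\Vl\,n\log(1/\varepsilon_n)} .
\]
This is the value without feedback \cite{AWmd}. For earlier work on this regime
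with feedback, see \cite{APV}.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The main work is to find the distribution of the information density. This
is done in Lemma~\ref{key} below, whose constants $A$, $B$ we use now. Let
$\ell\ge\log n$ and $N=n+\lceil B\ell\rceil$. Apply Lemma~\ref{key} with
$s=nC+\log\pi(w)\pm\ell$, and insert the result in Lemma~\ref{coding}. This gives
\begin{equation}\label{general}
\begin{aligned}
p(n,\pi)&\le\E F\Bigl(\frac{nC+\log\pi(J)+(A+1)\ell}{\sqrt N}\Bigr)+5e^{-\ell},\\
p(n,\pi)&\ge\E F\Bigl(\frac{nC+\log\pi(J)-(A+1)\ell}{\sqrt N}\Bigr)-5e^{-\ell}.
\end{aligned}
\end{equation}
Take $\pi$ uniform and $\ell=\log(10n/(\varepsilon(1-\varepsilon)))$. Then
$\varepsilon':=5e^{-\ell}$ equals $\varepsilon(1-\varepsilon)/(2n)$, and
\eqref{general} yields
\[
\sqrt N\,r(\varepsilon-\varepsilon')-(A+1)\ell-\log2
\le\log M(n,\varepsilon)-nC
\le\sqrt N\,r(\varepsilon+\varepsilon')+(A+1)\ell .
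\]
On the left we have rounded the number of messages down and used
$M(n,\varepsilon)\ge1$.

Since $\Phi(-z)=O(\Phi'(z))$ for $z\ge0$, we have
$r'(u)=1/F'(-r(u))=O(1/(u(1-u)))$. Hence
$r(\varepsilon\pm\varepsilon')=r(\varepsilon)+O(1/n)$. Also
$r(\varepsilon)=O(\sqrt\ell)$ by \eqref{tails}, and
$\sqrt N=\sqrt n+O(\sqrt\ell)$. Therefore
\[
\sqrt N\,r(\varepsilon\pm\varepsilon')=\sqrt n\,r(\varepsilon)+O(\ell),
\]
with constants depending only on $W$. This proves (i).

(ii) If the inputs are drawn independently from a law in $\Pi$, then
$I(a,Q_*^n)=nC$ almost surely. Lemma~\ref{coding}(ii) with
$\ell=\log(1/\varepsilon)$ gives the lower bound.

For the upper bound, let $n$ be large and $\theta=n^{-1/3}$. Let $Q$ be the
$n$-fold product of $Q_1=(1+\theta\phi_1/2)Q_*$. If $Y\sim W(\cdot|x)$, then
\[
\zeta:=\log\frac{W(Y|x)}{Q_1(Y)}-C
=\xi(x,Y)-\delta_x-\frac\theta2\phi_1(Y)+O(\theta^2).
\]
By Lemma~\ref{dual} and $\delta_x\le C$,
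\[
\E e^{\theta\zeta}
=1-\theta\delta_x+\frac{\theta^2}2\bigl(\nu_x+\delta_x^2-W_x\phi_1\bigr)+O(\theta^3)
\le1+O(1/n)
\]
once $\theta(\kappa+C)\le2$. So $\E e^{\theta(I(a,Q)-nC)}=O(1)$, uniformly in
$a$. Markov's inequality and Lemma~\ref{coding}(i) with
$\ell=\log(2/(1-\varepsilon))$ complete the proof.
\end{proof}

\begin{lem}\label{key}
Suppose that $\Vu>0$. There are constants $A,B>0$, depending only on $W$, with
the following properties. Let $n\ge2$, $\ell\ge\log n$ and
$N=n+\lceil B\ell\rceil$.
\begin{enumerate}[(i)]
\item There is a strictly positive law $Q$ on $\Y^n$ such that, for every
strategy $a$ and every $s\in\R$,
\[
\PP\{I(a,Q)\ge nC-s\}\le F\Bigl(\frac{s+A\ell}{\sqrt N}\Bigr)+4e^{-\ell}.
\]
\item For every $s\in\R$, there is a random strategy $a$ with $\E W_a=Q_*^n$ and
\[
\PP\{I(a,Q_*^n)\ge nC-s\}\ge F\Bigl(\frac{s-A\ell}{\sqrt N}\Bigr)-4e^{-\ell}.
\]
\end{enumerate}
\end{lem}

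We first fix the constants and prove two auxiliary estimates. Let
$g=(g_1,g_2):\Y\to\R^2$ be given by
\[
g_1=\frac{\phi_1}{2\Vu},\qquad g_2=\frac{\phi_2}{2\Vl},
\]
with $g_2=0$ if $\Vl=0$. Using the Euclidean norm, put
\[
\Gamma=1+\max_y|g(y)|,\qquad\gamma=\frac1{16\Gamma^2},\qquad
L=\max_{x,y}|\xi(x,y)|+C+2 .
\]
A constant $K\ge1$, depending only on $W$, will be chosen in the proof of
Lemma~\ref{key}. Given $K$, set
\[
\eta=\min\Bigl\{\frac1{16K},\frac\gamma{32}\Bigr\},\qquad
B=\frac{32L^2}{\eta^2},\qquad A=66KL^2+1+4\eta B .
\]
In the rest of this section, $c_1,c_2,c_3$ and the constants implied by
$O(\cdot)$ depend on $W$ but not on $K$.

We measure the remaining time by
\[
m_t=m_*+n-t,\qquad\text{where } m_*=\lceil B\ell\rceil .
\]
Thus $m_0=N$ and $m_n=m_*$. The definitions give
\begin{equation}\label{consts}
\eta m_*\ge L+1,\qquad m_*\ge\max\{16K,4\Gamma\},\qquad
\sum_{t=1}^n\frac1{m_t}\le\ell,\qquad
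A\ell\ge(66KL^2+1)\ell+2\eta m_* .
\end{equation}
Since $\Vu\le L^2$, \eqref{tails} also gives
\begin{equation}\label{tails2}
\max\{F(-z),\,1-F(z)\}\le e^{-\ell}\qquad\text{for }z\ge\tfrac12\eta\sqrt{m_*}.
\end{equation}

To follow the bias of an output sequence $y^n$, define
$R_t=(R_{t,1},R_{t,2})$ by
\[
R_0=0,\qquad R_{t+1}=\Bigl(R_t+\frac{g(y_{t+1})}{m_{t+1}}\Bigr)^+,
\]
where the positive part is taken in each coordinate. These are weighted
versions of Page's cumulative sums \cite{Page}. Let $\rho$ be the first $t$
with $|R_t|\ge1/4$, or $n$ if there is none. Then
\begin{equation}\label{Rinc}
R_{t+1,i}-R_{t,i}\ge\frac{g_i(y_{t+1})}{m_{t+1}},\qquad
|R_{t+1}-R_t|\le\frac\Gamma{m_{t+1}},\qquad
|R_t|\le\frac12\ \text{ for }t\le\rho .
\end{equation}
The first estimate adapts the usual regret computation for projected gradient
descent, as in \cite{HAK}.

\begin{lem}\label{aux}
There is a strictly positive law $Q$ on $\Y^n$ such that, for every $y^n$,
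\[
\log\frac{Q(y^n)}{Q_*^n(y^n)}
\ge\gamma\Bigl(\sum_{t<\rho}|R_t|^2+m_\rho|R_\rho|^2\Bigr)-\ell .
\]
\end{lem}

\begin{proof}
Let the conditional law of $y_{t+1}$ given $y^t$ be
$(1+4\gamma R_t\cdot g)\,Q_*$ if $t<\rho$, and $Q_*$ otherwise. This is a
strictly positive probability law, because $g$ has mean zero under $Q_*$ and
$|4\gamma R_t\cdot g|\le1/2$ for $t<\rho$. Since $m_{t+1}=m_t-1$,
\[
m_{t+1}|R_{t+1}|^2\le m_t|R_t|^2-|R_t|^2+2R_t\cdot g(y_{t+1})+\frac{\Gamma^2}{m_{t+1}} .
\]
Summing and using \eqref{consts}, we get
\[
2\sum_{t<\rho}R_t\cdot g(y_{t+1})\ge\sum_{t<\rho}|R_t|^2+m_\rho|R_\rho|^2-\Gamma^2\ell .
\]
Now $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, and $16\gamma^2\Gamma^2=\gamma$. Hence
\[
\log\frac{Q(y^n)}{Q_*^n(y^n)}
\ge4\gamma\sum_{t<\rho}R_t\cdot g(y_{t+1})-\gamma\sum_{t<\rho}|R_t|^2 .
\]
The last two displays give the claim, since $2\gamma\Gamma^2\le1$.
\end{proof}

The remainder in Proposition~\ref{step} will be absorbed by a drift. For a
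process $(S_t)$, write
\begin{equation}\label{qk}
q_t=\frac{S_t}{m_t},\qquad k_t=K\Bigl(q_t^2+\frac1{m_t}\Bigr).
\end{equation}
Note that $k_t\le1$ whenever $|q_t|<\eta$. The second estimate bounds the total
drift.

\begin{lem}\label{drift}
Let $(\xi_t)_{1\le t\le n}$ be martingale differences for a filtration
$(\F_t)$, with $|\xi_t|\le L$. Let $\tau\le n$ be a stopping time and let
$(S_t)_{t\le\tau}$ be adapted. Suppose that, for $t<\tau$,
\[
|q_t|<\eta,\qquad|S_{t+1}-S_t|\le L,\qquad|S_{t+1}-S_t-\xi_{t+1}|\le h_t+k_t,
\]
where $h_t\ge0$. Then, on an event $\Omega_0$ of probability at least
$1-3e^{-\ell}$,
\[
\sum_{t<\tau}k_t\le\frac{|S_\tau|}4+\sum_{t<\tau}h_t+66KL^2\ell
\qquad\text{and}\qquad
\Bigl|\sum_{\tau<t\le n}\xi_t\Bigr|\le\frac{\eta m_\tau}4 .
\]
\end{lem}

\begin{proof}
We have $n-\tau\le m_\tau$. By the Azuma--Hoeffding inequality, applied
conditionally on $\F_\tau$, the second bound fails with probability at most
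$2\exp(-\eta^2m_*/(32L^2))\le2e^{-\ell}$.

For the first bound, put
\[
H=\sum_{t<\tau}q_t^2,\qquad\Lambda=-\sum_{t<\tau}\frac{2S_t}{m_{t+1}}\,\xi_{t+1}.
\]
Since $|2S_t/m_{t+1}|\le4|q_t|$, Hoeffding's lemma gives
$\E\exp(\theta\Lambda-8\theta^2L^2H)\le1$ for all $\theta>0$. Taking
$\theta=1/(32L^2)$, we find that
\[
\Lambda\le H/4+32L^2\ell
\]
with probability at least $1-e^{-\ell}$. We work on this event, and may assume
that $\tau\ge1$.

Sum the inequalities
\[
\frac{S_{t+1}^2}{m_{t+1}}-\frac{S_t^2}{m_t}
\ge q_t^2+\frac{2S_t}{m_{t+1}}(S_{t+1}-S_t)
\]
over $t<\tau$. This gives
\[
H\le\frac{S_\tau^2}{m_\tau}+\Lambda+4\eta\sum_{t<\tau}(h_t+k_t).
\]
Since $\sum_{t<\tau}k_t\le K(H+\ell)$ and $4\eta K\le1/4$, it follows that
\[
H\le\frac{2S_\tau^2}{m_\tau}+8\eta\sum_{t<\tau}h_t+\Bigl(64L^2+\frac12\Bigr)\ell .
\]
Finally, $|S_\tau|\le\eta(m_\tau+1)+L\le2\eta m_\tau$ by \eqref{consts}. Therefore
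\[
\sum_{t<\tau}k_t\le K(H+\ell)\le4K\eta|S_\tau|+8K\eta\sum_{t<\tau}h_t+66KL^2\ell,
\]
and $16K\eta\le1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We assume that $\Vl>0$ in Steps 1--4. Step 5 treats $\Vl=0$.

\medskip
\emph{Step 1: the rescaled process.} Let $Q$ be the law of Lemma~\ref{aux}. It
depends on neither $a$ nor $s$. Fix a strategy $a$, and let $\F_t$ be generated
by $Y^t$. Then $X_{t+1}$ is $\F_t$-measurable, and $\xi_{t+1}$ has conditional
mean $0$ and conditional variance $\nu_{X_{t+1}}$. With the notation
\eqref{qk}, define
\[
S_0=s+A\ell,\qquad S_{t+1}=S_t+\xi_{t+1}-h_t-k_t,\qquad
h_t=\tfrac12\bigl(\delta_{X_{t+1}}+\gamma|R_t|^2\bigr),
\]
up to the stopping time
\[
\tau=\min\{t:|q_t|\ge\eta\}\wedge\rho .
\]
For $t<\tau$ we have $h_t+k_t\le C+2$, so $|S_{t+1}-S_t|\le L$. Thus
Lemma~\ref{drift} applies. Put
\[
T_t=\min\bigl\{(1+R_{t,1})S_t,\ (1-R_{t,2})S_t\bigr\},\qquad
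U_t=F\bigl(T_t/\sqrt{m_t}\bigr).
\]
Both coordinates of $R_t$ are non-negative. So the minimum equals its first
entry when $S_t<0$, and its second entry when $S_t\ge0$.

\medskip
\emph{Step 2: $(U_{t\wedge\tau})$ is a supermartingale.} Condition on $\F_t$,
on the event $\{t<\tau\}$. Abbreviate $m=m_t$, $q=q_t$, $R=R_t$, $x=X_{t+1}$
and $d=h_t+k_t$. Set
\[
(i,\lambda)=\begin{cases}(1,\ 1+R_{t,1}),&S_t<0,\\(2,\ 1-R_{t,2}),&S_t\ge0.\end{cases}
\]
Then $T_t=\lambda S_t$ and $|\lambda-1|\le|R|<1/4$. In particular, $|T_t|\le m$
and $V(T_t)=V(S_t)$.

Bound $T_{t+1}$ from above by the $i$th entry of the minimum which defines it.
In both cases, this gives
\[
T_{t+1}\le T_t+\lambda(S_{t+1}-S_t)-|S_t|(R_{t+1,i}-R_{t,i})+L|R_{t+1}-R_t| .
\]
By \eqref{Rinc}, $T_{t+1}\le T_t+\zeta$, where
\[
\zeta=\lambda(\xi_{t+1}-d)-|q|\,g_i(Y_{t+1})+\frac{c_1}m .
\]
The variable $\zeta$ is bounded by a constant which does not depend on $K$. Its
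conditional moments are
\[
\E\zeta=-\lambda d-|q|\,W_xg_i+\frac{c_1}m,\qquad
\E\zeta^2=\nu_x+O\Bigl(|R|+d+|q|+\frac1m\Bigr).
\]
Also, $T_t/m=q+O(|q||R|)$. Since $F$ is increasing, Proposition~\ref{step}
shows that $\E[U_{t+1}|\F_t]-U_t$ is at most a positive multiple of
\[
\Delta:=-\lambda d-|q|\,W_xg_i+\frac q2\Bigl(1-\frac{\nu_x}{V(S_t)}\Bigr)
+O\Bigl(|q|d+|q||R|+q^2+\frac1m\Bigr).
\]
The third term is the failure of consistency. It equals
\[
|q|\,\frac{\nu_x-\Vu}{2\Vu}\quad\text{if }S_t<0,\qquad
|q|\,\frac{\Vl-\nu_x}{2\Vl}\quad\text{if }S_t\ge0 .
\]
By Lemma~\ref{dual} it is at most $|q|\,W_xg_i+O(|q|\delta_x)$, and the first
of these summands cancels the second term of $\Delta$. Since $\delta_x\le2d$,
\[
\Delta\le-\frac34d+c_2\Bigl(|q|d+|q||R|+q^2+\frac1m\Bigr).
\]

We require $K\ge2(c_2+c_2^2/\gamma)$. Then $c_2|q|\le c_2\eta\le1/4$. Moreover,
\[
c_2|q||R|\le\frac\gamma4|R|^2+\frac{c_2^2}\gamma q^2,\qquad
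\frac d2\ge\frac\gamma4|R|^2+\frac K2\Bigl(q^2+\frac1m\Bigr).
\]
Hence $\Delta\le0$. Summing the increments of $U$, we obtain
\begin{equation}\label{super}
\E U_\tau\le U_0=F\Bigl(\frac{s+A\ell}{\sqrt N}\Bigr).
\end{equation}

\medskip
\emph{Step 3: proof of (i).} Let $\chi$ be the indicator of the event
$\{|R_\tau|\ge1/4\}$. We have $\tau\le\rho$, with equality on this event. By
\eqref{decomp} and Lemma~\ref{aux},
\begin{align*}
I(a,Q)-nC+s
&\le s+\sum_{t=1}^n\xi_t-2\sum_{t<\tau}h_t-\frac\gamma{16}m_\tau\chi+\ell\\
&=S_\tau-A\ell+\sum_{t<\tau}(k_t-h_t)+\sum_{\tau<t\le n}\xi_t
-\frac\gamma{16}m_\tau\chi+\ell .
\end{align*}
On the event $\Omega_0$ of Lemma~\ref{drift}, \eqref{consts} now gives
\begin{equation}\label{path}
I(a,Q)-nC+s\le S_\tau+\frac{|S_\tau|}4+\frac{\eta m_\tau}4
-\frac\gamma{16}m_\tau\chi-2\eta m_* .
\end{equation}
The right-hand side is negative in each of the following cases:
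\begin{enumerate}[(a)]
\item $S_\tau\le-\eta m_\tau$;
\item $|S_\tau|<\eta m_\tau$ and $\chi=1$, because $3\eta/2<\gamma/16$;
\item $|S_\tau|<\eta m_\tau$ and $\tau=n$, because then $m_\tau=m_*$.
\end{enumerate}
By the definition of $\tau$, the only other possibility is
$S_\tau\ge\eta m_\tau$. In that case $T_\tau\ge\eta m_\tau/2$ by \eqref{Rinc},
so $U_\tau\ge1-e^{-\ell}$ by \eqref{tails2}. Therefore
\[
\PP\{I(a,Q)\ge nC-s\}\le\PP\{U_\tau\ge1-e^{-\ell}\}+3e^{-\ell}
\le\E U_\tau+4e^{-\ell}.
\]
Together with \eqref{super}, this proves (i).

\medskip
\emph{Step 4: proof of (ii).} We use the timid/bold scheme of \cite{WSA}, with
a corrected switching rule. Let $P_{\min},P_{\max}\in\Pi$ attain $\Vl$ and
$\Vu$. Draw independent letters $X_t^{\min}\sim P_{\min}$ and
$X_t^{\max}\sim P_{\max}$ for $1\le t\le n$. Define anew
\[
S_0=s-A\ell,\qquad S_{t+1}=S_t+\xi_{t+1}+k_t,\qquad
\tau=\min\{t:|q_t|\ge\eta\}\wedge n .
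\]
The input $X_{t+1}$ is $X_{t+1}^{\max}$ if $t<\tau$ and $S_t<0$, and
$X_{t+1}^{\min}$ otherwise. For fixed letters, this rule is a strategy $a$
(extended arbitrarily to output sequences which it cannot produce).

Let $\F_t$ be generated by the letters and the outputs up to time $t$. Given
$\F_t$, the law of $X_{t+1}$ lies in $\Pi$, so $Y_{t+1}$ has law $Q_*$. Thus
$\E W_a=Q_*^n$ and $\delta_{X_t}=0$. The $\xi_t$ are martingale differences,
and $\E[\xi_{t+1}^2|\F_t]=V(S_t)$ for $t<\tau$.

Let $U_t=F(S_t/\sqrt{m_t})$. For $t<\tau$, apply Proposition~\ref{step} with
$\zeta=\xi_{t+1}+k_t$. Since $k_t\le1$, the expression in braces is at least
\[
k_t-c_3\Bigl(|q_t|k_t+q_t^2+\frac1{m_t}\Bigr).
\]
This is non-negative if $K\ge2c_3$, which is our last requirement on $K$. So
$\E U_\tau\ge U_0$. By \eqref{tails2}, $U_\tau\le e^{-\ell}$ when
$S_\tau\le-\eta m_\tau$. Hence
\begin{equation}\label{sub}
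\PP\{S_\tau>-\eta m_\tau\}\ge F\Bigl(\frac{s-A\ell}{\sqrt N}\Bigr)-e^{-\ell}.
\end{equation}
Apply Lemma~\ref{drift} with $h_t=0$. On $\Omega_0$, \eqref{decomp} and
\eqref{consts} give
\begin{equation}\label{path2}
I(a,Q_*^n)-nC+s=S_\tau+A\ell-\sum_{t<\tau}k_t+\sum_{\tau<t\le n}\xi_t
\ge S_\tau-\frac{|S_\tau|}4+2\eta m_*+\sum_{\tau<t\le n}\xi_t ,
\end{equation}
and the last sum is at least $-\eta m_\tau/4$. If $S_\tau>-\eta m_\tau$, then
either $S_\tau\ge\eta m_\tau$, or $\tau=n$ and $|S_\tau|<\eta m_*$. In both
cases the right-hand side of \eqref{path2} is positive. So (ii) follows from
\eqref{sub}.

\medskip
\emph{Step 5: the case $\Vl=0$.} Here $F=\min\{1,F_0\}$, where
$F_0(z)=2\Phi(z/\shi)$. The function $F_0$ is twice the function of
Definition~\ref{defF} with both variances equal to $\Vu$. So
Proposition~\ref{step} holds for $F_0$, with $V\equiv\Vu$. We define $U_t$ with
$F_0$ in place of $F$.

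For (i), stop in addition as soon as $S_t\ge0$. Then $S_t<0$ for $t<\tau$, so
only $i=1$ occurs in Step 2, and $\E U_\tau\le U_0$ as before. Inequality
\eqref{path} still holds. If $S_\tau<0$, then one of (a)--(c) occurs. If
$S_\tau\ge0$, then $U_\tau\ge1$. The probability in (i) is therefore at most
$\min\{1,U_0\}+3e^{-\ell}$, as required.

For (ii), stop in addition as soon as $S_t\ge-L$. After $\tau$ the encoder uses
$P_{\min}$, so $\xi_t=0$ almost surely for $t>\tau$. If $S_0\ge-L$, then
\[
I(a,Q_*^n)-nC+s=S_0+A\ell>0
\]
almost surely, and there is nothing more to prove. Otherwise $S_t\le0$ for all
$t\le\tau$. Then $U_t=F(S_t/\sqrt{m_t})$, and \eqref{sub} holds as before. If
$S_\tau>-\eta m_\tau$, then $S_\tau\ge-L$ or $\tau=n$. In either case
$|S_\tau|\le\eta m_*$. The last sum in \eqref{path2} vanishes, so its
right-hand side is positive. This proves (ii).
\end{proof}

\section{Examples}\label{examples}

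In the first two examples, logarithms are to base $2$.

\begin{example}\label{ex1}
Let $\X=\mathbb Z_5\times\{0,1\}$ and $\Y=\mathbb Z_5$. On input $(u,i)$, the
output is $u$ plus a noise with law
\[
\bigl(\tfrac14,\tfrac14,\tfrac14,\tfrac14,0\bigr)\quad\text{if }i=0,\qquad
\bigl(\tfrac12,\tfrac18,\tfrac18,\tfrac18,\tfrac18\bigr)\quad\text{if }i=1 .
\]
Both noise laws have entropy $2$. So $Q_*$ is uniform, $C=\log(5/4)$ and
$\nu_{(u,i)}=i$. For either fixed value of $i$, a uniform $u$ achieves
capacity. Hence $\Vl=0$ and $\Vu=1$. For fixed $\varepsilon$,
Theorem~\ref{main} gives
\[
\log M(n,\varepsilon)=n\log\tfrac54
+\sqrt n\,\Phi^{-1}\Bigl(\frac{1+\varepsilon}2\Bigr)+O(\log n).
\]
The second-order rate is positive for every $\varepsilon>0$. Without feedback,
it is zero for all $\varepsilon\le1/2$.
\end{example}

\begin{example}\label{ex2}
Use the channel of Example~\ref{ex1} in parallel with a binary channel which
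outputs $0$ on input $b=0$ and a fair random bit on input $b=1$. The binary
channel has capacity $\log(5/4)$, optimal output law $(4/5,1/5)$ and
$\nu_b=b$.

For the combined channel, $Q_*$ is the product of the two optimal output laws,
every $\delta_x$ vanishes, and $\nu_{(u,i,b)}=i+b$. Every $P\in\Pi$ has
$P(b=1)=2/5$, while the law of $i$ can be arbitrary. Thus
\[
[\Vl,\Vu]=\bigl[\tfrac25,\tfrac75\bigr].
\]
The variances of single letters range from $0$ to $2$. Each letter is used by
some law in $\Pi$, so the gap does not come from useless inputs.

Take $\varepsilon=0.1$. The second-order rate without feedback is about
$-0.81$. Formula \eqref{rate} with the single-letter interval $[0,2]$ gives
about $+0.18$. By Theorem~\ref{main}, the second-order rate with feedback is
$r(0.1)\approx-0.67$.
\end{example}

\begin{example}\label{ex3}
The bounds \eqref{general} hold for any message law, so they also cover
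lossless joint source--channel coding with feedback. Suppose that $\Vu>0$. Let
$J$ consist of $k=k(n)$ independent symbols from a finite source whose
self-information has mean $H_s>0$ and variance $V_s$. Assume that
\[
\frac{nC-kH_s}{\sqrt n}\to z .
\]
Take $\ell=\log n$ in \eqref{general}. Since $F$ is bounded and Lipschitz, the
classical central limit theorem gives
\[
p(n,\pi)\to\E F\Bigl(z+\sqrt{CV_s/H_s}\;Z\Bigr),
\]
where $Z$ is standard normal.
\end{example}

\appendix

\section{Coding and duality background}\label{appA}

\begin{proof}[Proof of Lemma~\ref{coding}]
(i) Take a code with strategies $a^w$ and disjoint decoding sets $E_w$. Its
probability of success is
\[
\sum_w\sum_{y^n\in E_w}\pi(w)W_{a^w}(y^n).
\]
The terms with $\pi(w)W_{a^w}(y^n)<e^{-\ell}Q(y^n)$ add up to at most
$e^{-\ell}\sum_wQ(E_w)\le e^{-\ell}$. The other terms add up to at most
$\sum_w\pi(w)\PP\{I(a^w,Q)\ge-\log\pi(w)-\ell\}$.

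(ii) Draw the strategies $a^w$ independently. Say that $w$ \emph{passes} if
\[
\pi(w)W_{a^w}(Y^n)\ge e^\ell Q_*^n(Y^n),
\]
and let the decoder output a message which passes, if there is one. The sum in
the statement is the probability that $J$ passes. Given $J$, the strategy of a
message $w\ne J$ is independent of $Y^n$. Since $\E W_{a^w}=Q_*^n$, Markov's
inequality shows that such a $w$ passes with probability at most
$\pi(w)e^{-\ell}$. So some wrong message passes with probability at most
$e^{-\ell}$. At least one realization of the strategies does as well as the
average.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dual}]
Let $\X_*=\{x:\delta_x=0\}$. Then $\Vu$ is the maximum of
$\sum_{x\in\X_*}P(x)\nu_x$ over all vectors $P\ge0$ such that
\[
\sum_{x\in\X_*}P(x)W(y|x)=Q_*(y)\qquad\text{for all }y .
\]
These constraints already force $P$ to have mass one. By linear programming
duality, there is a function $\phi$ on $\Y$ with $W_x\phi\ge\nu_x$ for
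$x\in\X_*$ and $\sum_yQ_*(y)\phi(y)=\Vu$. Put $\phi_1=\phi-\Vu$. The same
argument for $-\nu_x$, whose maximum is $-\Vl$, gives $\phi_2$. Both
inequalities now hold on $\X_*$. The finitely many other letters have
$\delta_x>0$, so a large $\kappa$ covers them.
\end{proof}

\section{Proof of Proposition \ref{step}}\label{appB}

Implied constants in this appendix depend only on $L_0$, $\Vl$ and $\Vu$. From
Definition~\ref{defF},
\[
F'(z)=\frac{2}{(\shi+\slo)\sqrt{2\pi}}\,e^{-z^2/(2V(z))},\qquad
F''(z)=-\frac z{V(z)}F'(z).
\]
So $F''$ is locally Lipschitz, also across $0$, and we have the regularity
estimates
\[
F'''(z)=O\bigl((1+z^2)F'(z)\bigr)\quad(z\ne0),\qquad
\log\frac{F'(z+u)}{F'(z)}=O\bigl((|z|+|u|)|u|\bigr).
\]

Let $z=x/\sqrt m$, so that $|z|\le\sqrt m$, and let
$u=(x+\zeta)/\sqrt{m-1}-z$. Since
\[
\frac1{\sqrt{m-1}}=\frac1{\sqrt m}\Bigl(1+\frac1{2m}+O(m^{-2})\Bigr),
\]
we have
\begin{equation}\label{uexp}
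u=\frac1{\sqrt m}\Bigl(\zeta+\frac x{2m}+O\Bigl(\frac1m\Bigr)\Bigr),\qquad
u^2=\frac1m\Bigl(\zeta^2+O\Bigl(\frac{|x|+1}m\Bigr)\Bigr).
\end{equation}
In particular, $u=O(m^{-1/2})$ and $(|z|+|u|)|u|=O(1)$. The regularity
estimates then show that $F'''=O((1+z^2)F'(z))$ almost everywhere between $z$
and $z+u$. By Taylor's formula,
\[
F(z+u)-F(z)=F'(z)\Bigl(u-\frac{zu^2}{2V(z)}+O\bigl((1+z^2)m^{-3/2}\bigr)\Bigr).
\]
Insert \eqref{uexp}, and use $V(z)=V(x)$ and $z^2/m=x^2/m^2$. This gives
\[
F(z+u)-F(z)=\frac{F'(z)}{\sqrt m}
\biggl\{\zeta+\frac x{2m}\Bigl(1-\frac{\zeta^2}{V(x)}\Bigr)
+O\Bigl(\frac{x^2}{m^2}+\frac1m\Bigr)\biggr\}.
\]
Taking expectations completes the proof. \qed

\end{document}
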